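\documentclass[a4paper,11pt,USenglish,runningheads]{llncs}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\LCP}{\mathrm{LCP}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\Ell}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\multiset}[1]{\{\!\!\{{#1}\}\!\!\}}

\begin{document}

\title{A Short Proof that String Inference from LCP Array is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{String Inference from LCP Array: A Short Proof}
\institute{}
\maketitle

\begin{abstract}
  The longest common prefix (LCP) array of a string records how long
  each suffix agrees with its lexicographic predecessor.
  K\"arkk\"ainen, Pi\c{a}tkowski and Puglisi proved that recognizing
  LCP arrays is NP-complete for a single cyclic or non-cyclic string
  and for a collection of non-cyclic strings, even over a binary
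  alphabet.

  We give a short, self-contained proof of this theorem. The original
  argument describes all multisets of cyclic strings that have a given
  LCP array. We only determine how often each short substring occurs
  in them, and this comes down to a fact about $2\times2$ matrices.
  One direct reduction from positive 1-in-3-SAT then covers all the
  variants. It needs no inference algorithm, no Burrows--Wheeler
  transform and no intermediate graph problem.
\end{abstract}

\keywords{LCP array, string inference, suffix array, NP-hardness}

\section{Introduction}

Sorting the suffixes of a string gives its suffix array~\cite{MM93}.
Writing down the length of the longest common prefix of every two
neighbors in the sorted list gives its LCP array. The two arrays are
easy to compute from the string, and together they determine it up to
the names of its symbols. The problem of \emph{String Inference from
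LCP Array} (SILA) supplies only the second array and asks whether any
string produces it.

The answer depends on what counts as a string, and we use the
terminology of~\cite{KPP17}. An \emph{open-ended} string (O) is an
ordinary finite string. A \emph{terminated} string (T) has an extra
last symbol \$, which is smaller than all others and occurs only there.
A \emph{cyclic} string (C) is read around a circle, so its suffixes are
infinite. An additional S in the name of a problem allows a multiset of
strings, whose suffixes are all sorted together; terminated strings then
have pairwise distinct terminators. A leading B allows only two symbols
besides the terminators. Thus BTSILA asks for one terminated binary
string, and OSSILA for a multiset of open-ended strings over any
alphabet. Our subject is the following result.

\begin{theorem}[K\"arkk\"ainen, Pi\c{a}tkowski and Puglisi~\cite{KPP17}]
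\label{thm:main}
  CSILA, TSILA, OSILA, TSSILA and OSSILA are NP-complete, and so are
  their binary variants.
\end{theorem}

The same paper solves the remaining problem, CSSILA, in polynomial time
for constant alphabets and in linear time for the binary alphabet. We
neither use nor reprove those algorithms.

\paragraph*{Our Contribution.}

We give a simpler proof of Theorem~\ref{thm:main}. The proof
in~\cite{KPP17} starts from the linear time algorithm, which describes
the Burrows--Wheeler transforms of all solutions in terms of
\emph{swaps}. It reduces 3-SAT to a constrained Eulerian cycle problem,
and translates between that problem and LCP arrays in both directions.
The resulting arrays admit unintended swaps, which have to be classified
and confined to extra gadgets. To add a terminator, the algorithm is
then analyzed again for three symbols.

We avoid these steps by looking only at substrings up to a certain
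length $N$. If two multisets of cyclic strings share an LCP array, the
shortest substring that they contain a different number of times has a
very special form (Section~\ref{sec:notions}). We build a multiset
$W_\alpha$ for each truth assignment $\alpha$, all with the same LCP
array, and $W_\alpha$ is a single string exactly when $\alpha$ is a
solution (Section~\ref{sec:construction}). Writing the formula three
times and inserting a periodic padding leaves only the intended
ambiguities below length $N$ (Section~\ref{sec:balanced}). Longer
ambiguities exist, but we never have to find them, because a violated
clause is already visible in a short substring
(Section~\ref{sec:hardness}). The terminator is treated in the same
argument, at the cost of three sentences.

\paragraph*{Related Work.}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one
in~\cite{KPP17}, and we keep several of its ideas. These are to
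represent a variable by a string $ba^ib$ whose occurrences act as
coupled switches, to label the two exits of a switch by runs of $a$'s
whose lengths differ by one, and to hide the terminator among long runs
of $a$'s. Our Lemma~\ref{lm:invariance} is an instance of the swap lemma
of that paper, here proved directly, and the two matrices of
Lemma~\ref{lm:matrix} correspond to the choice that its algorithm leaves
open. In combinatorics on words, a substring with such a pattern of
extensions is known as a weak bispecial factor~\cite{Cas97}. Sorting the
suffixes of a multiset of cyclic strings goes back to~\cite{GR93,MRRS07}.
For string inference from richer data, see~\cite{BIST03} on suffix
arrays and~\cite{IIBT14,SV15} on suffix trees with suffix links.

\section{Basic notions}
\label{sec:notions}

A \emph{text} $W$ is a finite multiset of nonempty cyclic strings over
an ordered alphabet $\Sigma$, and $|W|$ is their total length. Each of
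the $|W|$ positions starts an infinite \emph{suffix}. The array $\LCP_W$
lists the $|W|-1$ lengths of the longest common prefixes of
lexicographically adjacent suffixes, with $\omega$ for equal suffixes.
Its number of zeros is one less than the number of distinct symbols in
$W$. A terminated string can be regarded as a cyclic string without
changing its LCP array, since no comparison gets past the terminator.

Let $\occ_W(x)$ be the number of suffixes that begin with the string
$x$. Every position has one predecessor and one successor, so
\[
  \occ_W(x)=\sum_{c\in\Sigma}\occ_W(cx)=\sum_{d\in\Sigma}\occ_W(xd).
\]
Texts $U$ and $W$ \emph{agree on length $\ell$} if $\occ_U(x)=\occ_W(x)$
for all $x\in\Sigma^\ell$.

\subsection{Extension Tables.}

The \emph{table} of $x$ in $W$ is the matrix with the entry
$\occ_W(cxd)$ in row $c$ and column $d$, for $c,d\in\Sigma$. Two
nonnegative matrices are \emph{compatible} if they have the same row
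sums and the same column sums, and corresponding rows become equal when
their zeros are deleted.

\begin{lemma}
\label{lm:tables}
  Let $U$ and $W$ be texts with $\LCP_U=\LCP_W$.
  (1) If both contain every symbol of $\Sigma$, they agree on length~$1$.
  (2) If they agree on length $|x|+1$, the tables of $x$ in $U$ and $W$
  are compatible.
\end{lemma}

\begin{proof}
  Suppose that $U$ and $W$ agree on length $\ell\ge0$, and let
  $|y|=\ell$. In the sorted list, the suffixes beginning with $y$ form
  an interval. It has size $\occ(y)$ and comes right after the intervals
  of the smaller strings of length $\ell$, so it is the same interval in
  both texts. Inside it, the LCP values equal to $\ell$ mark the places
  where the symbol after $y$ changes. They cut the interval into pieces
  whose sizes are the nonzero terms of $(\occ(yd))_{d\in\Sigma}$, in
  order. Hence these terms are the same in both texts.

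  The texts agree on length $0$ because $|U|=|W|$, so $y=\eps$
  gives~(1). For~(2), take $y=cx$ and note that the row and column sums
  are the numbers $\occ(cx)$ and $\occ(xd)$.
\qed
\end{proof}

\begin{lemma}
\label{lm:matrix}
  If two distinct $2\times2$ matrices are compatible, then they are
  $\left(\begin{smallmatrix}t&0\\0&t\end{smallmatrix}\right)$ and
  $\left(\begin{smallmatrix}0&t\\t&0\end{smallmatrix}\right)$ for some
  $t>0$.
\end{lemma}

\begin{proof}
  If one row were the same in both matrices, the column sums would force
  the other to be the same too. So both rows differ, which means that
  each has a single nonzero entry and this entry changes column. To
  preserve the column sums, the two entries must be equal and move in
  opposite directions.
\qed
\end{proof}

\begin{example}
  The texts $\multiset{a,ab}$ and $\multiset{aab}$ both have the LCP
  array $(1,0)$, and they agree on length~$2$. Their tables of $x=a$ are
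  the two matrices above with $t=1$.
\end{example}

\section{From 1-in-3-SAT to Cyclic Strings}
\label{sec:construction}

An instance of \emph{positive 1-in-3-SAT} is a nonempty list of clauses,
each consisting of three unnegated variables. A \emph{solution} is a
truth assignment that makes exactly one variable true in every clause.
Deciding whether there is a solution is
NP-complete~\cite{Sch78},~\cite[problem LO4]{GJ79}. This is the only
outside result that we use.

Let $n$ be three times the number of clauses. We may assume that the
variables are $1,\dots,m$ and that each of them occurs, so $m\le n$.
Write the list of clauses three times in a row, and number the
occurrences of variables $1,\dots,3n$ from left to right. We call these
numbers \emph{slots} and write $v(h)$ for the variable in slot $h$. Set
\[
  N=50n,\qquad
  r_h=\begin{cases} n+2h & \text{if } h\le n,\\
                    N+2h & \text{if } h>n. \end{cases}
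\]
The \emph{core} of variable $i$ is $C_i=ba^ib$. Each slot $h$ has a
\emph{forward block} and a \emph{backward block},
\[
  F_h=C_{v(h)}\,a\,a^{r_h}
  \qquad\text{and}\qquad
  G_h=C_{v(h)}\,b\,a^{r_h}\,b .
\]
The block $F_n$ is an exception in that we append to it the
\emph{padding}
\[
  P=(b\,a^N\,bb\,a^N)^N\,\tau\,a^N .
\]
Here $\tau=\eps$ and $\Sigma=\{a<b\}$ for the cyclic problem, while
$\tau=\$$ and $\Sigma=\{\$<a<b\}$ for the terminated problem. We fix one
of these two choices. Note that all forward blocks end with $a$ and all
backward blocks end with $b$.

We say that $F_h$ \emph{leads to} slot $h+1$, where slot $1$ follows
slot $3n$. The block $G_h$ leads to slot $h-1$, unless $h$ is the first
slot of its clause, in which case it leads to the last slot of that
clause. Exactly one block of each direction leads to any given slot.

Now let $\alpha$ be any truth assignment. If a block leads to slot $k$,
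its \emph{successor} is the block of slot $k$ that has the same
direction if $v(k)$ is false, and the opposite direction if $v(k)$ is
true. In other words, a true variable acts as a mirror. The successor
map permutes the $6n$ blocks. Concatenating the blocks along each of its
cycles gives a text $W_\alpha$ of length $\Oh(n^2)$.

Call a maximal run of $a$'s \emph{long} if it has more than $n$ symbols.
The following properties can be read off the definitions.
\begin{description}
\item[(P1)] Every run of $a$'s that is not long lies in the core that
  starts a block, and cores occur nowhere else. The string $bbb$ does
  not occur.
\item[(P2)] On each side of a core there is a long run, separated from
  the core by at most one $b$. The symbols just before and just after
  $C_i$ are different if $i$ is true and equal if $i$ is false. In
  particular, $aC_ib$ occurs if and only if $i$ is true.
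\item[(P3)] If the core starts a block of a slot $h>n$, both of these
  runs have length at least $N$.
\item[(P4)] For $n<k<N$, the string $ba^kb$ occurs at most once.
\end{description}

\begin{lemma}
\label{lm:cycles}
  If $\alpha$ is a solution, $W_\alpha$ is a single cyclic string.
  Otherwise, $W_\alpha$ contains a cyclic string $Z$ with $|Z|\le N/2$
  that includes a block $G_h$ with $h\le n$.
\end{lemma}

\begin{proof}
  Consider one clause, and call its slots $1,2,3$ for the moment. If
  exactly one of them is true, the forward block leading to slot $1$ is
  followed by the sequence in the left table. Otherwise, the right table
  shows a cycle of the successor map.
  \begin{center}
  \begin{tabular}[t]{c|l}
    true slot\ \ & \ \ sequence\\ \hline
    $1$ & \ \ $G_1G_3G_2F_1F_2F_3$\\
    $2$ & \ \ $F_1G_2G_1G_3F_2F_3$\\
    $3$ & \ \ $F_1F_2G_3G_2G_1F_3$
  \end{tabular}
  \hspace{1.5cm}
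  \begin{tabular}[t]{c|l}
    true slots\ \ & \ \ cycle\\ \hline
    none & \ \ $G_3G_2G_1$\\
    $1,2$ or $1,2,3$\ \ & \ \ $F_1G_2$\\
    $2,3$ & \ \ $F_2G_3$\\
    $1,3$ & \ \ $F_1F_2G_3G_2$
  \end{tabular}
  \end{center}
  Each sequence on the left uses all six blocks of the clause and ends
  with the forward block leading to the next clause. So a solution
  yields one cycle through all blocks. If $\alpha$ violates a clause,
  take the cycle $Z$ given by the right table for the first copy of that
  clause. It avoids the forward block of the clause's last slot, and
  hence the padding. Thus it has at most four blocks, each of length at
  most $4n+4\le6n$.
\qed
\end{proof}

\begin{lemma}
\label{lm:invariance}
  The array $\LCP_{W_\alpha}$ does not depend on $\alpha$.
\end{lemma}

\begin{proof}
  Identify a position by its block and its offset in the block. We show
  that for any two distinct positions $p$ and $q$, neither the order of
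  their suffixes nor the length of their longest common prefix depends
  on $\alpha$.

  Let $y_p$ be the possibly empty string read from $p$ until a block
  starts, and let $h_p$ be the slot of that block. Both are independent
  of $\alpha$. The suffix at $p$ begins with
  \[
    y_p\,C_{v(h_p)}\;d_p\;a^{r_{h_p}}\,b ,
  \]
  where $d_p=a$ if that block is forward and $d_p=b$ if it is backward.
  By (P1), $y_pC_{v(h_p)}$ is the shortest prefix of the suffix that
  ends with a core. So if $y_pC_{v(h_p)}\ne y_qC_{v(h_q)}$, neither of
  these strings is a prefix of the other, and they decide the
  comparison.

  Otherwise, $y_p=y_q$ and $v(h_p)=v(h_q)$. If $y_p$ is empty, $p$ and
  $q$ start two different blocks. Then $d_pa^{r_{h_p}}b$ and
  $d_qa^{r_{h_q}}b$ are independent of $\alpha$ and decide the
  comparison. If $y_p$ is nonempty, its last symbol shows that $p$ and
  $q$ lie in blocks of the same direction. Hence $d_p=d_q$ for every
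  $\alpha$. The two blocks are different, as $p\ne q$, so they lead to
  different slots $h_p\ne h_q$. Now $a^{r_{h_p}}b$ and $a^{r_{h_q}}b$
  decide the comparison.
\qed
\end{proof}

We denote this common array by $\Ell_\tau$. It is the output of the
reduction, and can be computed in polynomial time by sorting the
suffixes of $W_\alpha$ for any one $\alpha$.

\section{Identification of Balanced Strings}
\label{sec:balanced}

Guided by Lemma~\ref{lm:matrix}, we call a string $x$ \emph{balanced} in
a text if
\[
  \occ(ax)=\occ(bx)>0,\qquad \occ(xa)=\occ(xb),\qquad
  \occ(axa)=\occ(bxb).
\]
The padding and the last two copies of the formula are there to
unbalance short strings.

\begin{lemma}
\label{lm:balanced}
  If $x\notin a^*$ is balanced in $W_\alpha$ and $|x|\le N-2$, then $x$
  is a core.
\end{lemma}

\begin{proof}
  As $x$ occurs at least twice, it contains no \$, and by (P4) no
  substring $ba^kb$ with $k>n$.

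  Suppose that $x$ contains no core. Then $x=a^pb^ja^q$ with
  $j\in\{1,2\}$ by (P1), so $axa$ occurs at least $N-1$ times in the
  padding. The string $bxb$ has at least three $b$'s within at most $N$
  symbols, so it cannot start in the padding. There are only $18n<N-1$
  $b$'s outside the padding. Thus $\occ(bxb)<\occ(axa)$, a
  contradiction.

  Hence $x=yC_iz$ for some $i$, and by (P2) we have $y\in a^*\cup a^*b$
  and $z\in a^*\cup ba^*$. Fix an occurrence of $x$, and let $c$ and $d$
  be the symbols on the two sides of its core. Blocks of both directions
  lead to every slot, so $cC_id$ occurs at every slot of variable $i$.
  Choose one such slot in the second copy of the formula and one in the
  third. By (P3), $x$ occurs at both, and there it is preceded by $a$ if
  $y\ne\eps$ and followed by $a$ if $z\ne\eps$.

  So if $y\ne\eps$, then $\occ(ax)\ge2$. But $\occ(bx)\le1$, since $bx$
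  either begins with $bbb$ or encloses the whole long run before the
  core, and then (P4) applies. Symmetrically, $z\ne\eps$ gives
  $\occ(xa)\ge2$ and $\occ(xb)\le1$. Therefore $x=C_i$.
\qed
\end{proof}

\section{BCSILA and BTSILA are NP-Complete}
\label{sec:hardness}

We can now show that, as far as short substrings are concerned, the
texts $W_\alpha$ are the only ones with the array $\Ell_\tau$.

\begin{lemma}
\label{lm:rigid}
  Let $U$ be a text over $\Sigma$ with $\LCP_U=\Ell_\tau$. There is an
  assignment $\alpha$ such that $U$ and $W_\alpha$ agree on all lengths
  up to $N$.
\end{lemma}

\begin{proof}
  Let $\alpha$ make $i$ true if and only if $aC_ib$ occurs in $U$, and
  write $W=W_\alpha$. The number of zeros in $\Ell_\tau$ shows that $U$
  contains every symbol, so $U$ and $W$ agree on length~$1$ by
  Lemma~\ref{lm:tables}(1). Suppose that they first disagree on a length
  $\ell\le N$. By Lemma~\ref{lm:tables}(2), some $x$ of length $\ell-2$
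  has distinct but compatible tables in $U$ and $W$.

  First let $x\in a^*$. In the padding, $ax$ is followed by every symbol
  of $\Sigma$. So row $a$ has no zeros and is the same in both tables.
  If $\tau=\eps$, this contradicts Lemma~\ref{lm:matrix}. If $\tau=\$$,
  column \$ has sum $1$ and thus vanishes outside row $a$. Deleting this
  row and this column leaves two distinct compatible $2\times2$
  matrices. Their row sums are $\occ_W(\$x)=1$ and $\occ_W(bx)>1$, again
  contradicting Lemma~\ref{lm:matrix}.

  Now let $x\notin a^*$. Neither $\$x$ nor $x\$$ occurs in $W$, where a
  terminator has $a^N$ on both sides, and so neither occurs in $U$. The
  tables therefore vanish outside the rows and columns $a$ and $b$. By
  Lemma~\ref{lm:matrix}, $x$ is balanced in $W$, and $axb$ occurs in
  exactly one of $U$ and $W$. By Lemma~\ref{lm:balanced}, $x=C_i$ for
  some $i$. But by (P2) and the choice of $\alpha$, the string $aC_ib$
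  occurs in $U$ if and only if it occurs in $W$.
\qed
\end{proof}

\begin{theorem}
\label{thm:single}
  BCSILA, CSILA, BTSILA and TSILA are NP-complete.
\end{theorem}

\begin{proof}
  The problems are in NP, since we can guess the string, whose length is
  given by the array, and sort its suffixes.

  If the formula has a solution $\alpha$, then $W_\alpha$ is a single
  cyclic string with the array $\Ell_\tau$ by Lemmas~\ref{lm:cycles}
  and~\ref{lm:invariance}. For $\tau=\eps$ it is binary. For $\tau=\$$,
  its rotation ending with \$ is a terminated binary string with the
  same array.

  Conversely, let $U$ be a cyclic string with the array $\Ell_\eps$ or a
  terminated string with the array $\Ell_\$$, over any alphabet, and
  regard it as a cyclic string. The number of zeros shows that $U$ has
  $|\Sigma|$ distinct symbols, so we may rename them, in order, to those
  of $\Sigma$. Take $\alpha$ from Lemma~\ref{lm:rigid}, and suppose that
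  it is not a solution. Let $Z$ and $G_h$ be as in
  Lemma~\ref{lm:cycles}. The string $ZZ$ occurs in $W_\alpha$ and has
  length at most $N$, so it occurs in $U$. Since $U$ is a single cyclic
  string longer than $Z$, the two halves of $ZZ$ start at different
  positions of $U$. Hence $\occ_U(G_h)\ge2$. But $G_h$ contains
  $ba^{r_h}b$, so $\occ_{W_\alpha}(G_h)=1$ by (P4). As $|G_h|\le N$,
  this is a contradiction, and $\alpha$ is a solution.
\qed
\end{proof}

The other six problems of Theorem~\ref{thm:main} are settled by the same
array $\Ell_\$$, as we check in Appendix~\ref{sec:variants}.

\appendix

\section{The Remaining Variants}
\label{sec:variants}

\begin{proof}[of Theorem~\ref{thm:main}]
  Membership in NP follows as in Theorem~\ref{thm:single}. For hardness,
  we use two features of $\Ell_\$$. It begins with $0,1,2$, because the
  four smallest suffixes of $W_\alpha$ begin with $\$$, $a\$$, $aa\$$
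  and $aaa\$$. It has exactly one more zero, and the entry after that
  zero is at least $2$, because $b\$$ does not occur and $ba$ occurs at
  least twice. Let $\Ell'$ be $\Ell_\$$ without its first entry.

  \emph{(B)OSILA.} An open-ended string $w$ has the array $\Ell'$ if and
  only if $w\$$ has the array $\Ell_\$$.

  \emph{(B)TSSILA.} If a multiset contains two or more terminated
  strings, its two smallest suffixes begin with distinct terminators,
  and its array cannot begin with $0,1$. So any multiset with the array
  $\Ell_\$$ is a single string.

  \emph{(B)OSSILA.} Consider a multiset of nonempty open-ended strings
  with the array $\Ell'$. It has two distinct symbols, say $a<b$. No
  string ends with $b$, since the suffix $b$ would make the entry after
  the zero equal to $1$. At most one string ends with $a$, since two
  suffixes equal to $a$ would make the second entry at most $1$. So this
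  multiset, too, is a single string.

  In each case, the array is a yes-instance if and only if $\Ell_\$$ is
  the array of a terminated string, which is then necessarily binary. By
  the proof of Theorem~\ref{thm:single}, this happens if and only if the
  formula has a solution.
\qed
\end{proof}

\end{document}
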